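\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Flat and singular cones in fractional capillarity]{Flat and singular minimizing cones\\ in fractional capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipierro, Maggi and Valdinoci proved that the minimizing cones of the fractional capillarity energy in a half-plane are flat, and asked what happens in dimension $n\ge3$. When the order $s$ is close to $1$ and the adhesion coefficient $\sigma$ is close to $0$, we give the complete answer: flatness holds if and only if $n\le7$. In dimension four we prove flatness for every $\sigma$, when $s$ is close to $1$ in terms of $\sigma$. For every $s\in(0,1)$ we also exhibit nonflat minimizing cones: in all dimensions $n\ge9$ if $\sigma=0$, and in all dimensions $n\ge n_0(s)$ for every $\sigma$.
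\end{abstract}

\maketitle

\section{Introduction}

This article concerns the blow-up limits of droplets in the fractional capillarity model of \cite{MV}, at points where the interface meets the container. We ask in which dimensions these limits must be flat.

The classical energy of a set $E$ in a half-space $H\subset\R^n$ is
\begin{equation}\label{gauss}
\mathcal H^{n-1}(H\cap\partial^*E)+\sigma\,\mathcal H^{n-1}(\partial H\cap\partial^*E),\qquad \sigma\in(-1,1).
\end{equation}
Chodosh, Edelen and Li \cite{CEL} showed that its minimizing cones are flat if $n\le4$, if $n=5$ and $|\sigma|$ is close to $1$, and if $n\le 7$ and $\sigma$ is close to $0$. Firester, Tsiamis and Wang \cite{FTW} constructed nonflat minimizing cones for $n\ge8$ and suitable $\sigma$.

In the fractional model both areas in \eqref{gauss} are replaced by long-range interactions of order $s\in(0,1)$. Dipierro, Maggi and Valdinoci \cite{DMV} found a monotonicity formula for this model, classified its minimizing cones for $n=2$, and posed the problem in higher dimensions. In the absence of a wall, minimizing cones are flat for $n=2$ \cite{SV}, for $n=3$ \cite{Th}, and for $n\le7$ when $s$ is close to $1$ \cite{CV}, while the Simons cone in $\R^8$ is minimizing \cite{NP,dPW,Rad}. These results do not pass to the half-space by reflection, even for $\sigma=0$, because reflection creates new interactions across the wall.

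Our first result identifies the critical dimension when $(s,\sigma)$ is close to $(1,0)$. Our second result transfers flatness from \eqref{gauss} to the fractional model, for any $\sigma$. Our third result shows that flatness fails in high dimensions for all values of the parameters.

\medskip

Here is the setting. Let $H:=\{x_n>0\}$, $K(z):=c_{n,s}|z|^{-n-s}$ and
$I(A,B):=\iint_{A\times B}K(x-y)\,dx\,dy$. The constant $c_{n,s}>0$ plays no role in the statements. For $E\subset H$ and a ball $B$, put
\[
J(E;B):=I(E\cap B,H\setminus E)+I(E\setminus B,(H\cap B)\setminus E)+\sigma I(E\cap B,H^c).
\]
As in \cite{DMV}, $E$ is a {\bf local minimizer} if, for every ball $B$, $J(E;B)$ is finite and $J(E;B)\le J(F;B)$ for all $F\subset H$ that agree with $E$ outside $B$. Sets are identified up to null sets, and $E$ is {\bf nontrivial} if $E\ne\varnothing,H$. The contact angle $\vartheta\in(0,\pi)$ of the fractional Young's law is determined by
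\[
S_s(\vartheta)=\sigma,\qquad\text{where}\quad S_s(\theta):=\frac{2\int_0^\theta\sin^s\phi\,d\phi}{\int_0^\pi\sin^s\phi\,d\phi}-1;
\]
see \eqref{tangent} below. A {\bf Young wedge} is a set $\{x\in H: x\cdot\nu<c\}$ with $|\nu|=1$ and $\nu_n=\cos\vartheta$. The same definition with $s=1$ applies to \eqref{gauss}.

\begin{theorem}\label{SHARP}
There is $\delta>0$ such that the following holds for $s\in(1-\delta,1)$ and $|\sigma|<\delta$.
\begin{enumerate}
\item[(i)] If $2\le n\le7$, the nontrivial local minimizers are exactly the Young wedges.
\item[(ii)] If $n\ge8$, there is a nontrivial locally minimizing cone which is not a wedge.
\end{enumerate}
\end{theorem}

No conical structure is assumed in (i). It is a special case of the next statement.

\begin{theorem}\label{FLAT}
Let $2\le n\le7$ and $\sigma_0\in(-1,1)$. Suppose that all nontrivial minimizing cones of \eqref{gauss} in dimension $n$, with coefficient $\sigma_0$, are Young wedges. Then there is $\delta>0$ such that, for $s\in(1-\delta,1)$ and $|\sigma-\sigma_0|<\delta$, the nontrivial local minimizers are exactly the Young wedges.

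In particular, by \cite{CEL}, the conclusion holds for $n=4$ and every $\sigma_0$, and for $n=5$ and $|\sigma_0|$ close to $1$.
\end{theorem}

By \cite[Theorem A.2]{MV}, in these cases every blow-up of a minimizing droplet at a contact point is a Young wedge. For arbitrary $s$ we have the following examples, where $x=(x',x_n)$.

\begin{theorem}\label{ALL}
Let $s\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\sigma=0$ and $n\ge9$, the cone $\{x\in H: x_5^2+\dots+x_8^2<x_1^2+\dots+x_4^2\}$ is a local minimizer.
\item[(ii)] There is $n_0$, depending only on $s$, such that for all $n\ge n_0$ and $\sigma\in(-1,0]$ the cone $\{0<x_n<a|x'|\}$ is a local minimizer for some $a>0$. Its complement in $H$ is a local minimizer for the coefficient $-\sigma$.
\end{enumerate}
\end{theorem}

Part (i) is a short consequence of the recent preprint \cite{Rad}, which is used nowhere else. The numbers $\delta$ above come from compactness and are not explicit. We do not determine the critical dimension for general $(s,\sigma)$, nor whether it is bounded independently of both parameters.

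Theorem~\ref{FLAT} is proved by a limiting argument in the spirit of \cite{CV}, with a viscosity linearization as in \cite{CRS}. We normalize by the worst flatness over all points and scales, much as in \cite{Si}; this gives compactness up to the wall without a Harnack inequality. For Theorem~\ref{SHARP}(ii) we have no explicit candidate. We show that, if no singular cone existed, a suitable problem would have two minimizers, one wetting the origin and the other not, and we rule this out by a convexity property of $J$ near the Simons cone. Theorem~\ref{ALL}(ii) uses the nonlocal calibrations of Cabr\'e \cite{Ca} and Pagliari \cite{Pa}. Its cones are capillary relatives of the nonlocal Lawson cones of \cite{DPW}.

Section~\ref{SEC2} collects the basic tools. Theorems~\ref{FLAT}, \ref{SHARP} and~\ref{ALL} are proved in Sections~\ref{SEC3}, \ref{SEC4} and~\ref{SEC5}, respectively.

\section{Calibrations and compactness}\label{SEC2}

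If $E\Delta F$ is bounded, $J(F)-J(E)$ denotes the difference of the energies in any ball containing $E\Delta F$. It is unchanged if both sets are replaced by their complements in $H$ and $\sigma$ by $-\sigma$. Given a bounded function $\Lambda\ge0$, a set $E$ of locally finite energy is a {\bf $\Lambda$-minimizer} in an open set $U$ if
\[J(F)-J(E)\ge-\int_{E\Delta F}\Lambda\qquad\text{whenever }F\subset H,\ E\Delta F\Subset U.
\]
The {\bf interface} $\Sigma(E)$ consists of the points of $\overline H$ all of whose neighborhoods meet both $E$ and $H\setminus E$ in positive measure.

Let $g(x):=\int_{H^c}K(x-y)\,dy$, a multiple of $x_n^{-s}$. For $\zeta:H\times H\to[-1,1]$ set
\[
\M_\zeta(x):=\lim_{\e\to0}\int_{H\setminus B_\e(x)}\zeta(x,y)K(x-y)\,dy+\sigma g(x).
\]
Given a function $\Phi$, we write $\zeta_\Phi(x,y):=\sgn(\Phi(y)-\Phi(x))$ and $\M[\Phi]:=\M_{\zeta_\Phi}$. Suppose that $\Phi$ is $C^2$ near $x$, that $\mu:=\nabla\Phi(x)/|\nabla\Phi(x)|$ is defined, and that $\zeta(x,\cdot)=\zeta_\Phi(x,\cdot)$ near $x$. Then
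\begin{equation}\label{tangent}
\begin{split}
\M_\zeta(x)={}&\big(\sigma-S_s(\arccos\mu_n)\big)g(x)\\
&+\int_H\big[\zeta(x,y)-\sgn(\mu\cdot(y-x))\big]K(x-y)\,dy.
\end{split}
\end{equation}
Indeed, $\sgn(\mu\cdot(y-x))K(x-y)$ has principal value zero on $\R^n$. Its integral on $H^c$ is $S_s(\arccos\mu_n)g(x)$, as one sees by reducing to a plane and using polar coordinates at $x$. Near $x$ the last integrand in \eqref{tangent} is supported in $\{|\mu\cdot(y-x)|\le C|y-x|^2\}$. Hence, where this holds uniformly, the truncated integrals defining $\M_\zeta$ are bounded by $C(1+x_n^{-s})$.

\begin{lemma}\label{CAL}
Let $E\subset H$ have locally finite energy and let $D\subset H$ be bounded. Let $\zeta$ be antisymmetric on $D\times D$, and let the truncated integrals defining $\M_\zeta$ converge with an integrable majorant on $D$.
\begin{enumerate}
\item[(a)] If $D\cap E=\varnothing$ and $\zeta=1$ on $D\times(H\setminus(E\cup D))$, then $J(E\cup D)-J(E)\le\int_D\M_\zeta$.
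\item[(b)] If $D\subset E$ and $\zeta=-1$ on $D\times(E\setminus D)$, then $J(E\setminus D)-J(E)\le-\int_D\M_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the left-hand side is $I(D,H\setminus(E\cup D))-I(D,E)+\sigma\int_Dg$. Restrict the first two integrals to $|x-y|>\e$. Since $\zeta\ge-1$ on $D\times E$ and the contribution of $D\times D$ cancels, their difference is at most the corresponding integral of $\zeta K$ on $D\times H$. Now let $\e\to0$. Part (b) follows by taking complements.
\end{proof}

Applying (a) and then (b) to a competitor, we obtain a criterion for minimality. A set $E$ of locally finite energy is a local minimizer if, for some antisymmetric $\zeta$ with a locally integrable majorant as above,
\begin{equation}\label{criterion}
\zeta=1\text{ on }E\times(H\setminus E),\qquad \M_\zeta\le0\text{ in }E,\qquad\M_\zeta\ge0\text{ in }H\setminus E.
\end{equation}
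If $\ell(x)=x\cdot\nu$ with $|\nu|=1$ and $\nu_n=\cos\vartheta$, then $\M[\ell]\equiv0$ by \eqref{tangent}. Thus Young wedges are local minimizers.

From here to the end of Section~\ref{SEC4} we take $s\ge3/4$ and $c_{n,s}:=(1-s)/\omega_{n-1}$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Then $P_s(A):=I(A,A^c)$ tends to the perimeter as $s\to1$, and $g$ is comparable to $(1-s)x_n^{-s}$. Constants are independent of $s$, and locally uniform in $\sigma\in(-1,1)$. We need the density estimates of \cite{MV} with this uniformity.

\begin{lemma}\label{DENS}
Let $E$ be a $\Lambda$-minimizer in $B_{2r}(x)$, with $r^s\sup\Lambda\le c$. Then $P_s(E\cap B_r(x))\le Cr^{n-s}$. If $|E\cap B_r(x)|\le cr^n$, then $|E\cap B_{r/2}(x)|=0$. The same holds for $H\setminus E$.
\end{lemma}

\begin{proof}
Let $A:=E\cap B_\rho(x)$ and $V(\rho):=|A|$, for $\rho\le r$. Comparison with $E\setminus A$ gives
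\[
I(A,H\setminus A)+\sigma I(A,H^c)\le2I(A,B_\rho(x)^c)+|A|\sup\Lambda.
\]
Half-spaces minimize the fractional perimeter \cite{CRS}, so $I(A,H^c)\le I(A,H\setminus A)$. Hence the left-hand side is at least $\frac{1-|\sigma|}2P_s(A)$, and the first claim follows.

Since balls are isoperimetric, $P_s(A)\ge c|A|^{(n-s)/n}$, and we can absorb the last term. Thus $V(\rho)^{(n-s)/n}\le C(1-s)\int_0^\rho V'(t)(\rho-t)^{-s}dt$, which integrates to $\int_0^\rho V^{(n-s)/n}\le C\rho^{1-s}V(\rho)$. The numbers $v_k:=r^{-n}V(r(1+2^{-k})/2)$ therefore satisfy $v_{k+1}^{(n-s)/n}\le C2^kv_k$. They tend to $0$ if $v_0$ is small.
\end{proof}

For $0\le w\le\chi_H$ define
\begin{gather*}
e(w)(x):=\frac12\int_{\R^n}|w(x)-w(y)|K(x-y)\,dy,\\
\mathbf e(w):=\frac{1+\sigma}2e(w)+\frac{1-\sigma}2e(\chi_H-w).
\end{gather*}
If $w-\chi_E$ has compact support, the layer-cake formula gives
\begin{equation}\label{coarea}
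\int_{\R^n}\big(\mathbf e(w)-\mathbf e(\chi_E)\big)=\int_0^1\big(J(\{w>\tau\})-J(E)\big)\,d\tau.
\end{equation}

\begin{lemma}\label{COMP}
Let $(s_j,\sigma_j)\to(1,\sigma_0)$ with $|\sigma_0|<1$. Let $E_j$ be $\Lambda_j$-minimizers in open sets exhausting $U$, where the $\Lambda_j$ are uniformly bounded and converge a.e.\ to $\Lambda$. Then a subsequence converges in $L^1_{\rm loc}(U)$ to a $\Lambda$-minimizer $E$ of \eqref{gauss} with coefficient $\sigma_0$. Locally in $U$, $\Sigma(E_j)\to\Sigma(E)$ in the Hausdorff sense, and $E_j\Delta E$ lies in a vanishing neighborhood of $\Sigma(E)$.

If instead the containers are $\{x_n>-t_j\}$ with $t_j\to\infty$, the same holds with the perimeter in place of \eqref{gauss}.
\end{lemma}

\begin{proof}
We use three known facts as $s_j\to1$. Sets with locally bounded $P_{s_j}$ are precompact in $L^1_{\rm loc}$. If $A_j\to A$ and $0\le\eta\in C_c(U)$, then $\liminf\int\eta\,e_j(\chi_{A_j})\ge\int\eta\,d|D\chi_A|$. Finally, if $A_j=A$ has locally finite perimeter in $U$, the limit exists and equality holds. See \cite{ADM,Da}.

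By Lemma~\ref{DENS} we may assume $E_j\to E$. Let $F\subset H$ have locally finite perimeter in $U$, with $F\Delta E\Subset U$, and let $\eta\in C_c^\infty(U;[0,1])$ equal $1$ near $F\Delta E$. For $w=\eta v+(1-\eta)u$ we have
\[
|w_x-w_y|-|u_x-u_y|\le\eta_x\big(|v_x-v_y|-|u_x-u_y|\big)+|\eta_x-\eta_y||v_y-u_y|,
\]
where subscripts denote evaluation. Apply this to $u=\chi_{E_j}$, $v=\chi_F$, and to their complements in $H$. By \eqref{coarea} and minimality,
\[
\int\eta\,\mathbf e_j(\chi_{E_j})\le\int\eta\,\mathbf e_j(\chi_F)+\int_{E_j\Delta F}\big(e_j(\eta)+\eta\Lambda_j\big).
\]
Here $e_j(\eta)\to|\nabla\eta|$ and $e_j(\eta)\le C(1+|x|)^{-n-3/4}$, so the last term tends to $\int_{E\Delta F}\Lambda$. This proves the minimality of $E$. When the wall recedes, the same argument applies, with $F$ intersected with the container. The assertions about the interfaces follow from Lemma~\ref{DENS} and the connectedness of $H\cap B_r(x)$.
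\end{proof}

\begin{lemma}\label{CYL}
If $E$ is a local minimizer in $H$, then $\R\times E$ is a local minimizer in $\R\times H$.
\end{lemma}

\begin{proof}
Let $F$ be a compact perturbation of $\R\times E$. Repeat the perturbation periodically in the new variable, with a large period $T$. The change of energy per period is $J(F)-J(\R\times E)+o(1)$ as $T\to\infty$, because the interactions between distinct copies tend to zero. Let $w$ be the average over a period of the characteristic function of the periodic set. By Jensen's inequality, the change per period is at least a positive multiple of $\int(\mathbf e(w)-\mathbf e(\chi_E))$. This is nonnegative by \eqref{coarea}.
\end{proof}

\section{Linearization at the wall and proof of Theorem~\ref{FLAT}}\label{SEC3}

For $x\in\Sigma(E)$, let $\beta_E(x,r)\in[0,1]$ be the least $\beta$ such that, for some unit vector $\nu=\nu_E(x,r)$,
\[
\big(E\,\Delta\,\{y\in H:(y-x)\cdot\nu<0\}\big)\cap B_r(x)\subset\{|(y-x)\cdot\nu|\le\beta r\}.
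\]
Suppose that $x,\bar x\in\Sigma(E)$, $B_{\bar r}(\bar x)\subset B_r(x)$, $\bar r\ge r/2$, and that Lemma~\ref{DENS} applies in the smaller ball. Then
\begin{equation}\label{tilt}
|\nu_E(x,r)-\nu_E(\bar x,\bar r)|\le C\big(\beta_E(x,r)+\beta_E(\bar x,\bar r)\big).
\end{equation}
To see this, we may assume that the right-hand side is small. By the density estimates, the approximating plane of the smaller ball cuts the convex set $H\cap B_{\bar r}(\bar x)$ into two parts of volume at least $cr^n$. This set therefore contains a ball of radius $cr$ centered on the plane. Comparing the two approximations in that ball gives \eqref{tilt}.

\begin{proposition}\label{LIN}
Let $(s_j,\sigma_j)\to(1,\sigma_0)$ with $|\sigma_0|<1$, let $0<\e_j\to0$, and put $R_j:=\e_j^{-2}$. Let $E_j$ be a $\Lambda_j$-minimizer in $B_{4R_j}(x_j)$, where $x_j\in\Sigma_j:=\Sigma(E_j)$ and the constants $\Lambda_j$ satisfy $\Lambda_jR_j^{s_j}\to0$. Assume that
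\begin{equation}\label{allscales}
\beta_{E_j}(x,r)\le3\e_j\max\{1,r\}^{1/2}\qquad\text{for }x\in\Sigma_j\cap B_{R_j}(x_j),\ 0<r\le R_j.
\end{equation}
Then $\beta_{E_j}(x_j,1)=o(\e_j)$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Note that $\Lambda_j=o(\e_j)$.

\smallskip
{\it Step 1: the limit function.} Translate so that $x_j=0$. The container becomes $H_j=\{y_n>-t_j\}$, with wall potential $g_j$, and $t_j\to t\in[0,\infty]$. Let $\nu_j:=\nu_{E_j}(0,1)\to\nu$. Summing \eqref{tilt} over dyadic radii larger than $1$, we get
\begin{equation}\label{trap}
E_j\,\Delta\,\{y\in H_j:y\cdot\nu_j<0\}\subset\{|y\cdot\nu_j|\le C\e_j(1+|y|)^{3/2}\};
\end{equation}
for $|y|\ge R_j$ this is automatic. Summing over small radii, we get
\begin{equation}\label{loglip}
|(x-y)\cdot\nu_j|\le C_R\,\e_j|x-y|\big(1+\big|\log|x-y|\big|\big)\qquad\text{for }x,y\in\Sigma_j\cap B_R.
\end{equation}

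By Lemma~\ref{COMP}, $\{y\cdot\nu<0,\ y_n>-t\}$ is a nontrivial classical minimizer, and $\Sigma_j\to\Pi:=\nu^\perp\cap\{y_n\ge-t\}$. If $t<\infty$, then $\nu\neq\pm e_n$. Otherwise one phase would be a slab lying on the wall, and removing from it a cylinder of large radius $R$ would save $cR^{n-1}-CR^{n-2}>0$. We can thus fix a unit vector $\xi$ with $\xi\cdot\nu<0$, which is horizontal if $t<\infty$.

By \eqref{loglip} and the Arzel\`a--Ascoli theorem, there is a continuous $u:\Pi\to\R$ such that
\[
y_j\cdot\nu_j/\e_j\to u(y)\qquad\text{whenever }\Sigma_j\ni y_j\to y.
\]
Moreover $u(0)=0$ and $|u(y)|\le C(1+|y|)^{3/2}$.

\smallskip
{\it Step 2: test functions.} Set
\[
b_j:=\e_j^{-1}\big(\sigma_j-S_{s_j}(\arccos(\nu_j\cdot e_n))\big).
\]
Let $\varphi$ be a quadratic polynomial on $\R^n$ with $\partial_\nu\varphi=0$, such that $u-\varphi$ has a strict local minimum on $\Pi$ at $\bar y$. We claim that for each small $\rho$ there are points $y_j\in H_j\cap B_{2\rho}(\bar y)$ with
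\begin{equation}\label{visc}
\Delta\varphi\le
\begin{cases}
\big(b_j-\partial_n\varphi(\bar y)+C\rho+o(1)\big)g_j(y_j)+o(1)&\text{if }t<\infty,\\
b_jg_j(y_j)+o(1)&\text{if }t=\infty,
\end{cases}
\end{equation}
where $C$ is independent of $\rho$.

We may assume $u(\bar y)=\varphi(\bar y)$. Choose $\tau>0$ with $u-\varphi>2\tau$ on $\Pi\cap\{\rho\le|y-\bar y|\le3\rho\}$, and put
\[
\Phi_j(y):=y\cdot\nu_j-\e_j\varphi(y),\qquad D_j:=\big(\{\Phi_j<\tau\e_j\}\cap B_{2\rho}(\bar y)\cap H_j\big)\setminus E_j.
\]
For large $j$ we have $|D_j|>0$, since $\Phi_j<\tau\e_j$ at some point of $\Sigma_j$ near $\bar y$. Also $D_j\subset B_{3\rho/2}(\bar y)$. Indeed, take a point of $H_j\cap\{\Phi_j<\tau\e_j\}$ at distance between $3\rho/2$ and $2\rho$ from $\bar y$, and move it by $\rho\xi/4$. The segment misses $\Sigma_j$ and ends in $E_j$ by \eqref{trap}, so it also starts in $E_j$.

Let $\zeta(x,y):=\zeta_{\Phi_j}(x,y)$ for $y\in B_{2\rho}(\bar y)$, and $\zeta(x,y):=1-2\chi_{E_j}(y)$ otherwise. By Lemma~\ref{CAL}(a), there is $y_j\in D_j$ with $\M_\zeta(y_j)\ge-\Lambda_j$. We evaluate $\M_\zeta(y_j)$ by \eqref{tangent}, noting that $|y_j\cdot\nu_j|+|\mu-\nu_j|\le C\e_j$.

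Outside $B_{\rho/2}(y_j)$, the integrand in \eqref{tangent} is supported in a set like the right-hand side of \eqref{trap}. This region contributes $O_\rho((1-s_j)\e_j)=o(\e_j)$.

Inside $B_{\rho/2}(y_j)$, the level surface of $\Phi_j$ through $y_j$ is a graph over its tangent plane, of height $\frac{\e_j}2(D^2\varphi[z,z]+o(1)|z|^2)$. Let $h$ be the distance of $y_j$ from the wall and $l:=\min\{h,\rho/2\}$. The ball $B_l(y_j)$ contributes $-\e_j(\Delta\varphi+o(1))\,l^{1-s_j}$. The remaining annulus contributes $O(\e_j)((\rho/2)^{1-s_j}-l^{1-s_j})$, and
\[
(\rho/2)^{1-s_j}-l^{1-s_j}\le(1-s_j)\rho h^{-s_j}\le C\rho\, g_j(y_j).
\]
Hence the integral in \eqref{tangent} equals $\e_j\big(-\Delta\varphi+o(1)+O(\rho)g_j(y_j)\big)$.

It remains to consider the coefficient of $g_j$ in \eqref{tangent}. We have $\mu_n=\nu_j\cdot e_n-\e_j(\partial_n\varphi(y_j)+o(1))$, and the derivative of $S_{s_j}\circ\arccos$ tends to $-1$ locally uniformly in $(-1,1)$. So if $t<\infty$ the coefficient is $\e_j(b_j-\partial_n\varphi(y_j)+o(1))$. If $t=\infty$ it is $\e_j(b_j+O(1))$, while $g_j(y_j)\to0$. This proves \eqref{visc}.

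Taking complements gives the opposite inequalities at strict local maxima, with $-C\rho$ in place of $C\rho$. Any local extremum can be made strict by an arbitrarily small quadratic change of $\varphi$.

\smallskip
{\it Step 3: $u$ is linear.} Let first $t=\infty$, and let $b_jg_j(0)\to\lambda\in[-\infty,\infty]$. Note that $g_j(y_j)/g_j(0)\to1$. As $u$ grows subquadratically, it is touched from each side by paraboloids of arbitrarily small opening, so \eqref{visc} forces $\lambda=0$. Then $u$ is harmonic in the viscosity sense, and it is linear by Liouville's theorem.

Let now $t<\infty$ and $b_j\to b\in[-\infty,\infty]$. Use orthonormal coordinates $(w,z)\in\R^{n-2}\times[0,\infty)$ on $\Pi$. Then $\partial_n\varphi$ is a fixed positive multiple of $\partial_z\varphi$. The polynomial $\varphi:=A(nz^2-2nz-|w|^2)$ has $\Delta\varphi=4A$. For large $A$, the minimum of $u-\varphi$ on $\{|w|\le1,\ 0\le z\le1\}$ is attained where $|w|<1$ and $z<1$. So \eqref{visc} excludes $b=-\infty$, and by symmetry $b$ is finite.

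Since $g_j\to0$ away from the wall, \eqref{visc} now gives $\Delta\varphi\le0$ at interior minima. At boundary minima it gives $\Delta\varphi\le0$ or $\partial_n\varphi\le b$. By Taylor expansion, the same holds for smooth test functions. Subtracting from $u$ a multiple of $z$, we reduce to $b=0$.

In a ball centered on $\partial\Pi$, let $v$ be the harmonic function whose boundary values are the even extension of $u$. For $\kappa>0$, the function $u-v-\kappa(z+z^2)$ can attain its minimum over the closed half-ball only on the spherical boundary. Letting $\kappa\to0$ gives $u\ge v$, and symmetrically $u\le v$. So the even extension of $u$ is harmonic, and again $u$ is linear.

Write $u(y)=p\cdot y$. Then $\Sigma_j\cap B_2\subset\{|y\cdot(\nu_j-\e_jp)|\le o(\e_j)\}$. Moving along $\pm\xi$ as in Step 2 identifies the phases on the two sides of this slab in $B_1$. Hence $\beta_{E_j}(0,1)=o(\e_j)$.
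\end{proof}

\begin{proof}[Proof of Theorem~\ref{FLAT}]
We first check that every nontrivial local minimizer $E$ of \eqref{gauss} with coefficient $\sigma_0$ is a wedge. We use the classical compactness, density and monotonicity properties \cite{DM,CEL}. In particular, for $x\in\partial H$ the energy in $B_r(x)$ divided by $r^{n-1}$ is nondecreasing in $r$, and it is constant only for cones with vertex $x$.

The blow-downs of $E$ are nontrivial minimizing cones, hence wedges. So the wall contains points with a neighborhood in $E$ and points with a neighborhood in $H\setminus E$. By connectedness it contains a point $x\in\Sigma(E)$. The blow-ups at $x$ are wedges too. The monotone quantity thus has the same limit at $0$ and at $\infty$, so $E$ is a cone with vertex $x$, hence a wedge.

Now let $(s_j,\sigma_j)\to(1,\sigma_0)$, let $E_j$ be nontrivial local minimizers, and set
\[
\e_j:=\sup\{\beta_{E_j}(x,r):x\in\Sigma(E_j),\ r>0\}.
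\]
Rescale so that $\beta_{E_j}(x_j,1)\ge\e_j/2$ for some $x_j\in\Sigma(E_j)$. By Lemma~\ref{COMP}, each limit of $E_j-x_j$ is either a wedge or a nontrivial perimeter minimizer in $\R^n$. In the second case it is a half-space, because $n\le7$ \cite{Sim}. Hence $\e_j\to0$.

If $\e_j>0$ along a subsequence, Proposition~\ref{LIN} gives $\e_j/2\le o(\e_j)$, which is absurd. So for large $j$ we have $\e_j=0$, and $E_j$ is the intersection of $H$ with a half-space $\{x\cdot\nu<c\}$. Its Euler--Lagrange equation reads $\M[x\cdot\nu]=0$ on the interface, and by \eqref{tangent} this is Young's law. The minimality of Young wedges was noted after \eqref{criterion}.
\end{proof}

\section{Singular cones in dimension eight and proof of Theorem~\ref{SHARP}}\label{SEC4}

When $\sigma_0=0$, the even reflection of a minimizer of \eqref{gauss} minimizes the perimeter. Thus Theorem~\ref{SHARP}(i) follows from Theorem~\ref{FLAT} and \cite{Sim}. By Lemma~\ref{CYL}, it remains to prove (ii) for $n=8$.

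Write $x=(X,Y)\in\R^4\times\R^4$, with $x_8=Y_4$, and let $\G:=O(4)\times O(3)$ act on $X$ and on $(Y_1,Y_2,Y_3)$. No wedge is $\G$-invariant, so it is enough to find a nontrivial $\G$-invariant minimizing cone. Put
\[
\mathsf Rx:=(-X,Y),\quad q(x):=\frac{x\cdot\mathsf Rx}{|x|^2},\quad\Sc:=\{q<0\},\quad\Gamma:=H\cap\partial\Sc.
\]
We use the coordinates $x=A_az$, where $z\in\Gamma$, $|a|<\pi/4$ and $A_a:=\cos a\,\mathrm{Id}+\sin a\,\mathsf R$. Then $|x|=|z|$, $q(x)=\sin2a$, and $dx=|z|\cos^3(2a)\,da\,dz$, with $dz$ the area element of $\Gamma$. For a function $f$ on $\Gamma$, let
\[
E_f:=\{A_az:a<f(z)\},\qquad\|f\|_*:=\sup\big(|f|+|z||\nabla f|\big).
\]

We recall two facts on the Simons cone $\Sc$.

\smallskip
(F1) (\cite{BDG,HS}.) There is an increasing family of $O(4)\times O(4)$-invariant sets $\Sc_t$, $t\in\R$, whose boundaries foliate $\R^8$, with $\Sc_0=\Sc$, $\Sc_{\pm t}=t\Sc_{\pm1}$ for $t>0$, and $\mathrm{dist}(0,\partial\Sc_t)=|t|$. In every ball, $\Sc_t$ is the unique perimeter minimizer for its own exterior datum. Outside $B_{C|t|}$ we have $\Sc_t\cap H=E_{F_t}$, where $F_t$ is radial and
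\[
|F_t|+|z||\nabla F_t|\le C|t|^3|z|^{-3},\qquad\lim_{|z|\to\infty}|z|^3F_t(z)=c_*t^3,\quad c_*>0.
\]

(F2) (\cite{SS}; see also \cite{ES}.) An entire perimeter minimizer whose blow-down is $\Sc$ is a translate of some $\Sc_t$.

\smallskip
These imply the following, for a small $\e_1>0$.

\smallskip
(F3) If $E$ is a $\G$-invariant local minimizer of \eqref{gauss} with $\sigma=0$, and $E\Delta(\Sc\cap H)\subset \overline{B_\kappa}\cup\{|q|\le\e_1\}$, then $E=\Sc_t\cap H$ with $|t|\le\kappa$.

\smallskip
Indeed, reflect $E$. By regularity theory, the link of any blow-down is a smooth $O(4)$-invariant minimal hypersurface close to the link of $\partial\Sc$. The Jacobi operator $\Delta+12$ of the latter has kernel spanned by the functions $X_iY_k$, so it is invertible on $O(4)$-invariant functions. Hence the blow-down is $\Sc$, and (F2) applies. The translation vanishes because the reflected set is invariant under $x\mapsto-x$. Finally $|t|\le\kappa$, as $B_{|t|}$ lies on one side of $\partial\Sc_t$.

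\begin{lemma}\label{C1}
Let $(s_j,\sigma_j)\to(1,0)$, and let $E_j$ be $\G$-invariant $\Lambda$-minimizers, with $\Lambda$ a constant, in an annulus $U$ centered at $0$. Suppose that $E_j\to E_f$ in $L^1(U)$, where $f$ is smooth up to the wall and $|f|\le1/2$. Then in each annulus $U'\Subset U$ we have $E_j=E_{f_j}$ for large $j$, and $f_j\to f$ in $W^{1,\infty}(\Gamma\cap U')$.
\end{lemma}

\begin{proof}
Take $U'\Subset U''\Subset U$ and $d(x):=\mathrm{dist}(x,\partial U'')$. We claim that, for large $j$,
\begin{equation}\label{decay}
\beta_{E_j}(x,r)\le C(r/d(x))^{1/2}\qquad\text{for }x\in\Sigma(E_j)\cap U'',\ r>0.
\end{equation}
Otherwise, along a subsequence there are $\eta_j>0$ such that the finite numbers
\[
\Omega_j:=\sup_{x,r}\frac{\beta_{E_j}(x,r)}{\max\{r/d(x),\eta_j\}^{1/2}}
\]
diverge. Choose $(x_j,r_j)$ where the quotient exceeds $\Omega_j/2$, and let $\e_j:=\beta_{E_j}(x_j,r_j)\le 1$. Then $r_j\e_j^{-2}\le4d(x_j)\Omega_j^{-2}$. So the sets $E_j/r_j$ satisfy \eqref{allscales} and the minimality assumptions of Proposition~\ref{LIN}.

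Moreover, the $X$-component of $x_j$ stays away from $0$. By $\G$-invariance, every limit of $(E_j-x_j)/r_j$ is therefore invariant along a horizontal line. After reflection, if there is a wall, it is a cylinder over a perimeter minimizer in $\R^7$, hence a half-space. Thus $\e_j\to0$, and Proposition~\ref{LIN} gives the contradiction $\e_j=o(\e_j)$.

By \eqref{decay} and \eqref{tilt}, $|\nu_{E_j}(x,r')-\nu_{E_j}(x,r)|\le Cr^{1/2}$ for $x\in \Sigma(E_j)\cap U'$, small $r$, and $r'\le r$. For fixed $r$ and large $j$, $\nu_{E_j}(x,r)$ is within $Cr^{1/2}$ of the normal of $E_f$ at the nearest point of $\Sigma(E_f)$. It follows that the function $A_az\mapsto a-f(z)$, restricted to $\Sigma(E_j)\cap U'$, has supremum norm and Lipschitz constant tending to $0$. Each arc $a\mapsto A_az$ joins the two phases, so it meets $\Sigma(E_j)$. The Lipschitz bound shows that it does so only once, and gives the stated convergence.
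\end{proof}

The next lemma is a nonlinear and nonlocal form of the strict stability of $\Sc$.

\begin{lemma}\label{CONV}
There is $\e_0>0$ such that the following holds for $(s,\sigma)$ close to $(1,0)$. If $\|f_0\|_*,\|f_1\|_*\le\e_0$ and $\phi:=f_1-f_0$ vanishes near $0$ and near infinity, then
\[
J(E_{f_0})+J(E_{f_1})-2J(E_{(f_0+f_1)/2})\ge\frac{N}{32},\qquad N:=\int_\Gamma\phi^2|z|^{1-s}\,dz.
\]
\end{lemma}

\begin{proof}
Let $f_t:=f_0+t\phi$. We show that $\frac{d^2}{dt^2}J(E_{f_t})\ge N/8$ for $t\in[0,1]$. For $z,w\in\Gamma$ set
\[
\tau:=\frac{|z-w|}{\sqrt{|z||w|}},\qquad\kappa:=|z||w|K(z-w),\qquad\hat q:=q(z-w),
\]
and let $\mathcal D:=\iint_{\Gamma\times\Gamma}\kappa\,(\phi_z-\phi_w)^2$. Below, $o(1)$ refers to $s\to1$ with $\e_0$ fixed.

\smallskip
{\it Step 1: trace and Hardy inequalities.} On $\Gamma\cap(B_2\setminus B_1)$, the parts of $\mathcal D$ and $N$ coming from this annulus control $\|\phi\|^2_{H^{3/4}}$, uniformly in $s$. This is seen on the Fourier side, after localizing and reflecting, since the symbol of the form with kernel $K$ on $\R^7$ is comparable to $|\xi|^{1+s}$. So they control the integral of $\phi^2$ on each slice $\{z_8=h|z|\}$, $0<h\le1/2$. Integrating in $h$, scaling, and summing over dyadic annuli, we get
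\begin{equation}\label{trace}
\frac1{\e_0}\int_{\{z_8<\e_0|z|\}}\phi^2|z|^{1-s}+\int_\Gamma\phi^2|z|\,g\le C(\mathcal D+N).
\end{equation}

Next we make an observation for $|z|=1$ and $z_8\ge\e_0$. As $s\to1$, the measure $|z-w|^2K(z-w)\,dw$ on $\{\tau\le\e_0\}$ concentrates at $z$ with total mass $7$, and the direction of $w-z$ becomes uniformly distributed in $T_z\Gamma$. This convergence is uniform in $z$.

We now use a ground state substitution, as in \cite{FS}. Write $z=e^u\omega$, $w=e^{u'}\omega'$ with $|\omega|=|\omega'|=1$, and $\phi=|z|^{-p}\psi$ with $p:=(8-s)/2$. Then $N=\int\psi^2\,du\,d\omega$, and
\[
\kappa\,dz\,dw=e^{p(u+u')}\,c_{8,s}\big(2\cosh(u-u')-2\omega\cdot\omega'\big)^{-\frac{8+s}2}du\,du'\,d\omega\, d\omega'.
\]
Also
\[
e^{p(u+u')}(\phi_z-\phi_w)^2\ge\psi_z^2(e^{p(u'-u)}-1)+\psi_w^2(e^{p(u-u')}-1).
\]
Integrating first in $u,u'$ gives $\mathcal D\ge\int U_s\psi^2\,du\,d\omega$, where
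\[
U_s(\omega):=c_{8,s}\iint\frac{2(\cosh(pv)-1)}{(2\cosh v-2\omega\cdot\omega')^{(8+s)/2}}\,dv\,d\omega'\ge0.
\]
By the observation above, $U_s\ge49/4-o(1)$ for $\omega_8\ge\e_0$. With \eqref{trace}, this yields
\begin{equation}\label{hardy}
\mathcal D\ge\big(49/4-C\e_0-o(1)\big)N.
\end{equation}

\smallskip
{\it Step 2: the second derivative.} The liquid--air energy of $E_f$ has density $W(f(z),f(w))$ on $\Gamma\times\Gamma$, where
\begin{gather*}
W(a,a'):=\int_{\alpha<a}\int_{\alpha'>a'}k(\alpha,\alpha')\,d\alpha'\,d\alpha,\\
k(\alpha,\alpha'):=|z||w|\cos^3(2\alpha)\cos^3(2\alpha')\,K(A_\alpha z-A_{\alpha'}w).
\end{gather*}
The cosine factors are extended by zero outside $[-\pi/4,\pi/4]$, so they are $C^{2,1}$. Let $\partial$ denote the sum of the two partial derivatives. Since $W_{aa'}=-k$, at $a=f_t(z)$ and $a'=f_t(w)$ we have
\begin{equation}\label{second}
\frac{d^2W}{dt^2}=k\,(\phi_z-\phi_w)^2+\partial^2W\,\frac{\phi_z^2+\phi_w^2}2+\partial(W_a-W_{a'})\,\frac{\phi_z^2-\phi_w^2}2.
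\end{equation}
Here $|a|,|a'|\le\e_0$ and $|a-a'|\le C\e_0\tau$. A direct computation gives
\[
|A_\alpha z-A_{\alpha'}w|^2=|z-w|^2\big(1+\hat q\sin(\alpha+\alpha')\big)+2\big(1-\cos(\alpha'-\alpha)\big)z\cdot w.
\]
In particular $k(a,a')=(1+O(\e_0))\kappa$.

Put $m:=(\alpha+\alpha')/2$ and $v:=\alpha'-\alpha$, so that $\partial=\partial_m$. On the support of the integrand of $W$ we have $|2m|\le\pi/4+\e_0$, so the squared distance above is comparable to $|z-w|^2(1+v^2/\tau^2)$. Hence
\[
|\partial^ik|\le Ck_*\quad(i\le3),\qquad k_*:=\kappa\,(1+v^2/\tau^2)^{-\frac{8+s}2}.
\]
The operator $\partial$ commutes with the integrals defining $W$. For $\tau\ge\e_0$, the last two terms in \eqref{second} are therefore $O(\kappa)(\phi_z^2+\phi_w^2)$, and their integral is $o(1)N$.

For $\tau\le\e_0$ we compare $k$ with
\[
k^0(m,v):=\kappa\cos^6(2m)\big(1+\hat q\sin2m+v^2/\tau^2\big)^{-\frac{8+s}2}.
\]
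We have $z\cdot w=|z||w|(1+O(\tau^2))$, and $|m|\le|v|+C\e_0$ on the domain of integration. Thus
\[
|\partial^ik-\partial_m^ik^0(0,v)|\le C(|v|+\e_0)k_*\qquad(i=1,2).
\]
Integrating, we find
\begin{align*}
\partial(W_a-W_{a'})&=2\int_0^\infty\partial_mk^0(0,v)\,dv+O(\e_0\kappa\tau),\\
\partial^2W&=\int_0^\infty v\,\partial_m^2k^0(0,v)\,dv+O(\e_0\kappa\tau^2)\\
&=\kappa\tau^2\Big((8+s)\hat q^2-\frac{24}{6+s}+O(\e_0)\Big).
\end{align*}
Since $\phi$ is Lipschitz, all terms in \eqref{second} are absolutely integrable. The main term of $\partial(W_a-W_{a'})$ is symmetric in $(z,w)$, so it integrates to zero against $\phi_z^2-\phi_w^2$. Also $\kappa\tau^2=|z-w|^2K(z-w)$ and $\int_{\{\tau\le1\}}\kappa\tau^2dw\le C|z|^{1-s}$. By the Cauchy--Schwarz inequality, the errors contribute at most $C\e_0(\mathcal D+N)$.

The main term of $\partial^2W$ contributes $-\int V_s\,\phi^2|z|^{1-s}$, where
\[
V_s(z):=|z|^{s-1}\int_{\{\tau\le\e_0\}}\Big(\frac{24}{6+s}-(8+s)\hat q^2\Big)|z-w|^2K(z-w)\,dw
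\]
is homogeneous of degree zero and uniformly bounded. On $T_z\Gamma$ the form $x\cdot\mathsf Rx$ has eigenvalues $1$ and $-1$, three times each, and $0$. So the mean of $q^2$ on the unit sphere of $T_z\Gamma$ is $2\cdot6/(7\cdot9)=12/63$. By the observation in Step 1,
\[
V_s\to7\Big(\frac{24}7-9\cdot\frac{12}{63}\Big)=12\qquad\text{uniformly on }\{z_8\ge\e_0|z|\}.
\]

Finally, $g(A_az)=(\cos a+\sin a)^{-s}g(z)$, so the second derivative of the wall energy is $O(|\sigma|)\int\phi^2|z|g$. Collecting terms and using \eqref{trace},
\[
\frac{d^2}{dt^2}J(E_{f_t})\ge\mathcal D-(12+o(1))N-C(\e_0+|\sigma|)(\mathcal D+N).
\]
As $49/4-12=1/4$, the claim follows from \eqref{hardy}, by choosing first $\e_0$ small and then $(s,\sigma)$ close to $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SHARP}(ii)]
Suppose that, along a sequence $(s_j,\sigma_j)\to(1,0)$, there is no nontrivial $\G$-invariant minimizing cone.

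\smallskip
{\it Step 1: a family of obstacle problems.} We impose an exterior datum by means of two obstacles, so that minimizers remain almost minimizers where they meet the datum. Fix a smooth radial function $b$, with $b=2$ in $B_1$, $b=0$ outside $B_2$, and negative radial derivative in between. For small $|\lambda|$ and $|\sigma|$, set
\[
\Phi^\pm:=q\mp b-\lambda+x_8\cot\vartheta\,\sqrt{|\nabla q|^2+|\nabla b|^2},\qquad O^\pm:=H\cap\{\Phi^\pm<0\}.
\]
Then $O^-\subset O^+$, the two sets agree with the same cone outside $B_2$, and $H\cap B_1\subset O^+\setminus O^-$. We call $F$ admissible if $O^-\subset F\subset O^+$.

In $B_6\cap\{|\Phi^\pm|\le1/2\}$, the function $\Phi^\pm$ is smooth with nonvanishing gradient, uniformly in the parameters. There its level sets meet the wall exactly at the angle $\vartheta$, because on the wall $\nabla q$ and $\nabla b$ are horizontal and orthogonal. So the coefficient of $g$ in \eqref{tangent} is $O(x_8)$, and $|\M[\Phi^\pm]|\le C$ in $B_5\cap\{|\Phi^\pm|\le1/4\}$.

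Take a uniformly Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $\{\Phi^-\ge0\}$ and to $0$ on $\{\Phi^-\le-1/4\}$. Let $\bar\chi:=\max\{\chi(x),\chi(y)\}$ and $\zeta:=\bar\chi\,\zeta_{\Phi^-}+(1-\bar\chi)\zeta_\ell$, where $\ell$ is linear with $\M[\ell]=0$. Then $\zeta$ is antisymmetric, $\zeta=1$ on $O^-\times(H\setminus O^-)$, and
\[
\M_\zeta=\chi\,\M[\Phi^-]+O(1)=O(1)\qquad\text{in }O^-\cap B_5.
\]
A symmetric construction works for $O^+$. By Lemma~\ref{CAL}, there is a uniform constant $\Lambda_0$ such that
\begin{equation}\label{truncate}
J\big((F\cup O^-)\cap O^+\big)-J(F)\le\Lambda_0\big(|O^-\setminus F|+|F\setminus O^+|\big)
\end{equation}
for every $F$ of locally finite energy that agrees with $O^\pm$ outside $B_5$. Consequently, a minimizer among admissible sets is a $\Lambda$-minimizer in $B_5$, with $\Lambda=0$ on $O^+\setminus O^-$ and $\Lambda=\Lambda_0$ elsewhere.

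Minimizers exist by the direct method. Since $J(E\cup F)+J(E\cap F)\le J(E)+J(F)$, there is a largest one, and it is $\G$-invariant. Let $\mathcal E_j(\lambda)$ be the set of $\G$-invariant minimizers for the parameters $(s_j,\sigma_j,\lambda)$.

For fixed $j$, if $\lambda_k\to\lambda$ and $E_k\in\mathcal E_j(\lambda_k)$, then a subsequence of $E_k$ converges to an element of $\mathcal E_j(\lambda)$. Indeed, a competitor for $\lambda$ becomes a competitor for $\lambda_k$ if we change its datum outside $B_3$ and then truncate as in \eqref{truncate}. This raises $J(\cdot\,;B_3)$ by at most $o(1)$, by dominated convergence and \eqref{truncate}. The claim then follows by lower semicontinuity.

\smallskip
{\it Step 2: two minimizers for the same problem.} If $E\in\mathcal E_j(\lambda)$, then $0\notin\Sigma(E)$. Otherwise a blow-up of $E$ at $0$ would be a local minimizer by \cite[Theorem A.2]{MV}, and a second blow-up would be a minimizing cone by the monotonicity formula of \cite{DMV} (see the proof of Corollary 1.3 there). This cone would be $\G$-invariant, and nontrivial by Lemma~\ref{DENS}.

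So $E$ either contains $H\cap B_r$ or misses it, for some $r>0$. We call $E$ {\it wet} or {\it dry} accordingly. By Lemma~\ref{DENS}, each type is preserved under the limits at the end of Step 1. Hence the values of $\lambda$ that admit a wet minimizer form a closed set, and so do those that admit a dry one.

Now let $\lambda_j\to\lambda$ and $E_j\in\mathcal E_j(\lambda_j)$. By Lemma~\ref{COMP}, any limit $E$ minimizes the perimeter in $H$ between the obstacles $\{q<\lambda-b\}$ and $\{q<\lambda+b\}$. If $\lambda>0$, then $E\cup(\Sc_t\cap H)$ is admissible for small $t>0$. Submodularity of the perimeter and the uniqueness in (F1) give $\Sc_t\cap H\subset E$, so $E_j$ is wet for large $j$. Likewise $E_j$ is dry for large $j$ if $\lambda<0$. If $\lambda=0$, the same comparisons with $t=0$ give $E=\Sc\cap H$.

By the connectedness of intervals, we find $\lambda_j\to0$ such that $\mathcal E_j(\lambda_j)$ contains a dry set $E_j^0$ and a wet set $E_j^1$. Both converge to $\Sc\cap H$.

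\smallskip
{\it Step 3: the contradiction.} Let $\rho_j$ be the least radius such that
\[
E_j^i\,\Delta\,(\Sc\cap H)\subset \overline{B_{\rho_j}}\cup\{|q|\le\e_1\}\qquad\text{for }i=0,1.
\]
Then $\rho_j>0$ because $E_j^0$ is dry, and $\rho_j\to0$ by Lemma~\ref{COMP}.

Fix a large $L$, and consider radii $r_j\in[L\rho_j,2]$. If $r_j\to0$, then by (F3) every limit of $E_j^i/r_j$ is some $\Sc_t\cap H$ with $|t|\le1/L$. If $r_j$ stays away from $0$, the limit is $\Sc\cap H$. Recall also that the sets $E_j^i$ are conical outside $B_2$. As the $r_j$ are arbitrary, (F1) and Lemma~\ref{C1} show that, for large $j$,
\[
E_j^i=E_{f_j^i}\quad\text{and}\quad|f_j^i|+|z||\nabla f_j^i|\le\e_0/4\qquad\text{outside }B_{L\rho_j}.
\]

Multiply $f_j^i$ by the radial piecewise linear cutoff that equals $0$ in $B_{L\rho_j}$ and $1$ outside $B_{2L\rho_j}$. The resulting functions $\tilde f_j^i$ satisfy $\|\tilde f_j^i\|_*\le\e_0$. The sets have been changed only in $B_{2L\rho_j}$, where the new ones have energy $O(\rho_j^{8-s_j})$. Therefore
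\[
J(E_{\tilde f_j^i})-J(E_j^i)\le C_L\rho_j^{8-s_j}.
\]
The set associated with $(\tilde f_j^0+\tilde f_j^1)/2$ is admissible, since outside $B_1$ it lies between $E_j^0\cap E_j^1$ and $E_j^0\cup E_j^1$. Its energy is thus at least that of $E_j^0$ and of $E_j^1$. Lemma~\ref{CONV} now gives
\begin{equation}\label{close}
\int_{\Gamma\setminus B_{2L\rho_j}}(f_j^1-f_j^0)^2|z|^{1-s_j}\,dz\le C_L\rho_j^{8-s_j}.
\end{equation}

By (F3), up to a subsequence $E_j^i/\rho_j\to\Sc_{t_i}\cap H$. Rescaling \eqref{close} and using Fatou's lemma, we obtain $F_{t_1}-F_{t_0}\in L^2(\Gamma\setminus B_{2L})$. But $|z|^{-3}$ is not square integrable at infinity on the seven-dimensional cone $\Gamma$. So $t_0=t_1$ by (F1).

This common value is not $0$, since otherwise Lemma~\ref{COMP} would allow us to replace $\rho_j$ by $\rho_j/2$. Hence the origin is not on $\partial\Sc_{t_0}$, and for large $j$ the sets $E_j^0$ and $E_j^1$ are both wet or both dry. This is a contradiction.
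\end{proof}

\section{Singular cones of every order and proof of Theorem~\ref{ALL}}\label{SEC5}

In this section $s\in(0,1)$ is fixed, and we choose $c_{n,s}$ so that
\begin{equation}\label{heat}
K(z)=\int_0^\infty(2\pi t)^{-n/2}e^{-|z|^2/2t}\,\frac{dt}{t^{1+s/2}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ALL}(i)]
Let $k$ be a centered radial Gaussian on $\R^8$. For compact perturbations $A,B$ of $\Sc$, set
\[
\Delta(A,B):=\iint\big[(\chi_A(x)-\chi_B(y))^2-(\chi_{\Sc}(x)-\chi_{\Sc}(y))^2\big]k(x-y)\,dx\,dy.
\]
It is proved in \cite{Rad} that $\Sc$ minimizes, in bounded sets, the nonlocal perimeters with radial kernels. For the kernel $k$ this says that $\Delta(A,A)\ge0$. Since $k$ is positive definite, with $w:=\chi_A-\chi_B$ we get
\[
\Delta(A,B)=\frac{\Delta(A,A)+\Delta(B,B)}2+\iint w(x)w(y)k(x-y)\,dx\,dy\ge0.
\]
Apply this to each pair of slices of a competitor, obtained by fixing the last $n-8$ coordinates. Integrating against the Gaussian factor in those coordinates, and then in $t$ as in \eqref{heat}, gives the result.
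\end{proof}

\begin{proof}[Proof of Theorem~\ref{ALL}(ii)]
Let $d:=n-1$ be large and $m:=(1+\sigma)/2\in(0,1/2]$. The constants $c,C$ now depend only on $s$. Let $Z=(Z',Z_n)$ be a standard Gaussian vector. By \eqref{heat}, integrating a function $\psi\ge0$ against $K$ amounts to computing $\int_0^\infty\mathbb E\,\psi(\sqrt tZ)\,t^{-1-s/2}dt$. In particular $g(x)=g_0x_n^{-s}$, where $g_0$ depends only on $s$.

We shall verify \eqref{criterion} for $E:=H\cap\{\Phi<0\}$, where
\[
\Phi(y):=|y'|^\gamma(y_n-a|y'|)
\]
and $a,\gamma>0$ are chosen below. By homogeneity it is enough to consider points $x=(e,h)$ with $|e|=1$. For $y'\in\R^d$ write
\[
\lambda:=|y'|,\qquad\rho:=|y'-e|,\qquad G(z):=\int_0^zK(y'-e,w)\,dw.
\]
The level surface of $\Phi$ through $x$ is the graph of $v:=a\lambda+(h-a)\lambda^{-\gamma}$. Integration in the vertical variable gives $\M[\Phi](x)=2mg(x)-2\,\mathrm{p.v.}\!\int G(v_+-h)\,dy'$. Hence
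\begin{equation}\label{curv}
\M[\Phi](x)\le2mg_0h^{-s}-2T(h),\qquad T(h):=\mathrm{p.v.}\!\int_{\R^d}G(v-h)\,dy',
\end{equation}
with equality for $h\ge a$.

The principal value may be computed by removing the sets $\{\rho^2<\e^2\lambda\}$ in place of balls, at a cost of order $\e^{1-s}$. These sets are invariant under the inversion $y'\mapsto y'/\lambda^2$. Applying the inversion to $\{\lambda<1\}$, we obtain
\begin{equation}\label{inv}
\begin{gathered}
T(h)=\int_{\{\lambda>1\}}\big[G(p+q)-\lambda^{s-d}G(p+\lambda^{\gamma+1}q)\big]\,dy',\\
p:=a(\lambda-1),\qquad q:=(a-h)(1-\lambda^{-\gamma}).
\end{gathered}
\end{equation}
For $h=a$ this is $T_a:=\int_{\{\lambda>1\}}(1-\lambda^{s-d})G(p)\,dy'$, which does not depend on $\gamma$.

\smallskip
{\it Step 1: the choice of $a$.} Use $G(p)\le pK(y'-e,0)$ and undo the inversion. Since $\mathbb E|e+\sqrt tZ'|\le\sqrt{1+td}$, we get
\begin{equation}\label{upper}
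\begin{split}
T_a&\le a\int_{\R^d}(\lambda-y'\cdot e)K(y'-e,0)\,dy'\\
&\le a\int_0^\infty\frac{\sqrt{1+td}-1}{t^{(3+s)/2}}\,dt\le Ca\,d^{(1+s)/2}.
\end{split}
\end{equation}
In particular $a^sT_a$ is continuous in $a$, and tends to $0$ as $a\to0$.

On the other hand, if $w>a$ and $\rho>3w/a$, then $w<p$ and $\lambda>2$. The set $\{w>a\}$ has mass $g_0a^{-s}$ for the measure $K(y'-e,w)\,dy'dw$. On each of its horizontal slices the mean of $w^2/\rho^2$ is $(1+s)/(d-2)$, a ratio of beta integrals. For $a^2=72/(d-2)$, Markov's inequality thus yields
\[
a^sT_a\ge\tfrac34(1-2^{s-d})g_0>mg_0.
\]
We can therefore fix $a$ such that
\begin{equation}\label{choice}
T_a=mg_0a^{-s},\qquad0<a^2\le72/(d-2).
\end{equation}

\smallskip
{\it Step 2: the other level surfaces.} By \eqref{choice}, $(1+2a^2)^{(n+s)/2}\le A$ for an absolute constant $A\ge1$. Now $G'(w)$ is proportional to $(1+w^2/\rho^2)^{-(n+s)/2}$, and $0\le p\le a\rho$. Hence $G'(p+w)\ge A^{-1}G'(\sqrt2w)$ for all $w\in\R$, and so
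\begin{equation}\label{G1}
|G(p+q)-G(p)|\ge G(|q|)/(2A).
\end{equation}

Let $L\ge1$. The supremum of $G'$ between $p+q$ and $p+Lq$ is at most $A$ times its infimum between $p$ and $p+q$. If $-2p\le q\le0$, this holds because $G'(0)\le AG'(p)$. In the other cases it holds because the first interval is farther from $0$ than the second. By Bernoulli's inequality $1+A(L-1)\le L^A$, we conclude that
\begin{equation}\label{G2}
|G(p+Lq)-G(p)|\le L^A\,|G(p+q)-G(p)|.
\end{equation}

Choose $\gamma:=(d-s)/(2A)-1\ge cd$. Then \eqref{inv}, \eqref{G1} and \eqref{G2} give
\[
\sgn(a-h)\,\big(T(h)-T_a\big)\ge c\int_{\{\lambda>1\}}\big(1-\lambda^{-(d-s)/2}\big)G(|q|)\,dy'.
\]
On $\{\lambda>1+1/d\}$ the first factor is at least $c$, and $|q|\ge c|a-h|$. Keeping only the times $t\in[d^{-2},2d^{-2}]$ in \eqref{heat}, we bound the right-hand side from below by
\[
c\int_{d^{-2}}^{2d^{-2}}\mathbb P(Z'\cdot e>1)\,\mathbb P\big(0<\sqrt tZ_n<c|a-h|\big)\frac{dt}{t^{1+s/2}}\ge c\,d^s\min\{1,d|a-h|\}.
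\]
By \eqref{upper} and \eqref{choice}, $T_a\le Cd^{s/2}\min\{1,ad\}$. Therefore
\begin{equation}\label{gain}
\sgn(a-h)\,\big(T(h)-T_a\big)\ge c\,d^{s/2}\min\{1,|1-h/a|\}\,T_a.
\end{equation}
Also $mg_0h^{-s}=(a/h)^sT_a$, and $|(a/h)^s-1|\le2\min\{1,|1-h/a|\}$ for $h\ge a/2$. For large $d$, \eqref{curv} and \eqref{gain} thus imply
\begin{equation}\label{signs}
\M[\Phi](x)\ge0\ \text{ if }h\ge a,\qquad\M[\Phi](x)\le0\ \text{ if }a/2\le h\le a.
\end{equation}

\smallskip
{\it Step 3: correction near the wall.} Let $\chi(y):=\chi_0(y_n/(a|y'|))$, where $\chi_0$ equals $1$ on $[0,1/4]$, vanishes on $[1/2,\infty]$, and is linear in between. Define
\[
\zeta(x,y):=\big(1-m\chi(x)\chi(y)\big)\zeta_\Phi(x,y)+m\chi(x)\chi(y)\sgn(x_n-y_n).
\]
This function is antisymmetric, takes values in $[-1,1]$, and equals $1$ on $E\times(H\setminus E)$. For $h\ge a/2$ we have $\M_\zeta=\M[\Phi]$, so \eqref{signs} applies.

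Let $h<a/2$. Then $|\chi(x)-\chi(y)|\le C\min\{1,|y_n-h|/a+|\lambda^2-1|\}$, so that
\[
\int_H|\chi(x)-\chi(y)|K(x-y)\,dy\le C\int_0^\infty\min\Big\{1,\frac{\sqrt t}a+td\Big\}\frac{dt}{t^{1+s/2}}\le Ca^{-s}.
\]
We can thus replace $\chi(y)$ by $\chi(x)$ in $\M_\zeta(x)$, with an error of at most $Cma^{-s}\le CT_a$. By \eqref{tangent}, $\M[-y_n]=(2m-2)g$. Using \eqref{curv}, we get
\[
\M_\zeta(x)\le2m\big(1-\chi(x)^2\big)g_0h^{-s}-2\big(1-m\chi(x)^2\big)T(h)+CT_a.
\]
The first term vanishes for $h\le a/4$, and is at most $8T_a$ otherwise. Since $m\le1/2$, \eqref{gain} gives $\M_\zeta(x)\le(C-c\,d^{s/2})T_a$. This is negative once $d$ is large in terms of $s$ alone.

It remains to find a majorant. In $B_{|x'|/2}(x)$ we have $|D^2\Phi|\le C'|\nabla\Phi(x)|/|x'|$, where $C'$ may depend on all the parameters but not on $x$. By the remark after \eqref{tangent} and scaling, the truncated integrals defining $\M_\zeta$ are bounded by a multiple of $x_n^{-s}+|x'|^{-s}$, which is locally integrable. So \eqref{criterion} holds, and $E$ is a local minimizer. The statement about $H\setminus E$ follows by taking complements.
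\end{proof}

\end{document}
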